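\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\GL}{\operatorname{GL}}

\begin{document}

\title{Infinite families of linear codes and lattices supporting spherical $t$-designs for every $t$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tang and Ding [IEEE IT 67 (2021) 244-254] and Yan and Zhou obtained infinite families of linear codes supporting $4$-designs. Behind their work lies the question whether linearity bounds the strength of a design. In its Euclidean form, this question asks whether the vectors of a fixed norm in a lattice can form a spherical $12$-design; the largest strength known is $11$, attained by the Leech lattice and other extremal lattices. We prove that in the Euclidean setting there is no bound. For every $t$ there are a power of two $q$ and an infinite family of Type II self-dual codes over $\Z_q$ in which the codewords of a fixed Euclidean weight support a spherical $t$-design. The associated lattices are even and unimodular, and their shortest vectors of norm $2$ modulo $4$ form a spherical $t$-design. In particular, lattice shells can be spherical designs of arbitrarily large strength.

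\medskip\noindent{\bf MSC}: 05B30, 11H71, 94B05

\medskip\noindent{\bf Keywords}: spherical $t$-design, Type II code, even unimodular lattice, shell, Boolean polynomial.
\end{abstract}

\section{Introduction}

A {\em $t$-$(n,k,\lambda)$ design} is a family of $k$-subsets of an $n$-set that covers each $t$-subset exactly $\lambda$ times, and $t$ is its {\em strength}. A linear code {\em supports} a $t$-design when the supports of its codewords of some fixed weight form one. Nontrivial simple designs exist for all $t$ \cite{Teirlinck}, but the classical ones coming from codes have small strength. The Assmus-Mattson Theorem \cite{AM} yields $5$-designs in the Golay codes and in finitely many other known codes. The first infinite family of codes supporting $4$-designs is due to Tang and Ding \cite{TD}. Yan and Zhou \cite{YZ} found further $4$-designs in these codes and their duals, and a second family was given by Baek and Kim \cite{BK}. Tang and Ding asked for an infinite family of strength at least $5$, and for a single code of strength $6$; see also \cite{DSY}.

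The same problem has long been studied in Euclidean space. A finite nonempty subset of a sphere centred at the origin of $\R^n$, $n\geqslant 2$, is a {\em spherical $t$-design} if every polynomial of degree at most $t$ has the same average over the subset as over the sphere \cite{DGS}. Spherical designs also exist for all $t$ \cite{SZ}. The role of a linear code is now played by a lattice $\Lambda\subset\R^n$, and the role of a weight class by a {\em shell} $\{x\in\Lambda: x\cdot x=k\}$; the number $x\cdot x$ is the {\em norm} of $x$. A lattice is {\em even unimodular} if it equals its dual and all its norms are even.

Linear codes over $\Z_q=\Z/q\Z$, with $q$ even, connect the two settings. A {\em linear code} of length $n$ is a subgroup $\C$ of $\Z_q^n$. We represent a codeword by the integer vector with entries in $(-q/2,q/2]$, and the norm of this vector is the {\em Euclidean weight} of the codeword. If the representatives of the codewords of Euclidean weight $N$ form a spherical $t$-design, we say that these codewords {\em support} it. A self-dual code whose Euclidean weights are all divisible by $2q$ is a {\em Type II code}. For such a code,
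\begin{equation}\label{constA}
\Lambda(\C)=q^{-1/2}\{y\in\Z^n: y \bmod q\in\C\}
\end{equation}
is an even unimodular lattice \cite{BDHO}.

Venkov \cite{Venkov84,Venkov01} proved the lattice counterpart of the Assmus-Mattson Theorem: the shells of an extremal even unimodular lattice of dimension divisible by $24$ are spherical $11$-designs. Only finitely many such lattices exist. The Barnes-Wall lattices give an infinite family of strength $7$ \cite{Bachoc}. Whether any shell of any lattice is a $12$-design is a well-known question, the analogue of the $6$-design problem for codes; see \cite{BB,BKST,BM,Pache}. To our knowledge no example has been found. An additional unit of strength is typically a hard arithmetic condition. For instance, the shell of norm $2k$ in $E_8$ is an $8$-design exactly when Ramanujan's $\tau(k)$ vanishes, which Lehmer conjectured never to happen \cite{BM,Pache}.

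In this paper we answer the question, for every strength at once. Given $t$, we show that there are a power of two $q$ and an integer $\sigma$ with the following property (Theorem \ref{main}). For every sufficiently large even $m$ there is a Type II code $\C$ of length $2^m-2q$ over $\Z_q$ whose codewords of Euclidean weight $N=\sigma^22^m-2q$ support a spherical $t$-design, and these codewords make up the whole shell of norm $N/q$ in the even unimodular lattice $\Lambda(\C)$. The proof is an existence proof. It concerns Euclidean weights rather than Hamming weights over a field, and the shell obtained is not the shell of minimal vectors.

The difficulty is that a design with integer coordinates usually generates a lattice with a great many further vectors of the same norm. We therefore build a design that is described by a very small Boolean circuit, and we let the wires of the circuit control random signs on the coordinates. The resulting vectors span a very small code, in which no unwanted vector of norm $N$ appears. Several ideas are borrowed. The passage from almost uniform to exactly uniform permutations is due to Alon and Lovett \cite{AL}, and we apply it to Feistel permutations as in \cite{NR}. Encoding the wires of a circuit by all their parities comes from probabilistically checkable proofs \cite{ALMSS}. Detecting Fourier sparsity on random subspaces is in the spirit of \cite{GOSSW}, and the final step is a form of Kneser's neighbour construction \cite{Kneser}.

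The paper is arranged as follows. Section 2 collects lemmas on moments and Boolean functions. In Section 3 we construct spherical designs from polynomials of bounded degree. In Section 4 we turn them into self-orthogonal codes and determine the short vectors of these codes. In Section 5 we pass to Type II codes and prove the main theorem. Section 6 contains a summary and some open questions.

\section{Preliminaries}

We begin with a standard convexity statement.

\begin{lemma}\label{convex}
Let $Z$ be a random vector in $\R^d$ with a density and finite moments of all orders. Let $\mathcal{D}\subseteq\R^d$ be a set whose closure contains $Z$ almost surely, and let $\Phi(z)$ be the vector of all monomials in $z$ of degrees $1,\ldots,h$. Then $\E\,\Phi(Z)$ is an interior point of the convex hull of $\Phi(\mathcal{D}_0)$ for some finite $\mathcal{D}_0\subseteq\mathcal{D}$.
\end{lemma}

\proof Suppose that $\E\,\Phi(Z)$ is not interior to the convex hull of $\Phi(\mathcal{D})$. A separating hyperplane gives a nonconstant polynomial $f$ with $f(z)\geqslant \E f(Z)$ on $\mathcal{D}$, and hence on its closure. Then $f(Z)$ is almost surely constant, which is impossible as $Z$ has a density. So the hull contains a simplex with $\E\,\Phi(Z)$ in its interior, and each vertex of this simplex is a finite convex combination. \qed

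\medskip
A {\em Boolean polynomial} is a function from a binary vector space to $\F_2$, written as a multilinear polynomial. Part (2) below is a weak form of McEliece's divisibility theorem \cite{McEliece}.

\begin{lemma}\label{boolean}
\begin{enumerate}
\item[$(1)$] Let $v_1,\ldots,v_s$ be distinct points of a binary vector space outside a subspace $U$. A uniformly random Boolean polynomial of degree at most $s$ vanishing on $U$ takes independent uniform values at $v_1,\ldots,v_s$.
\item[$(2)$] If $f$ is a Boolean polynomial of degree at most $D$ on $\F_2^d$ and $d\geqslant e(D+1)$, then $\sum_v(-1)^{f(v)}\equiv 0\pmod{2^e}$.
\end{enumerate}
\end{lemma}

\proof (1) For each $i$, some product of $s$ affine forms equals $1$ at $v_i$ and vanishes on $U$ and at the other $v_j$. So evaluation at the $s$ points is a surjective linear map.

(2) We have $(-1)^f=\prod(1-2M)$, where $M$ runs over the monomials of $f$. Modulo $2^e$ this is an integer combination of monomials of degree at most $(e-1)D$. The sum of such a monomial over $\{0,1\}^d$ is divisible by $2^{d-(e-1)D}$. \qed

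\medskip
We identify $\F_2^\kappa$ with $\{0,1\}^\kappa$. For a real function $c$ on $\F_2^\kappa$ put
$$\widehat{c}(\lambda)=\sum_{\theta\in\F_2^\kappa}c(\theta)(-1)^{\lambda\cdot\theta}.$$
Call a function $f$ {\em Walsh-integral} if $f(\theta)=\sum_\eta a_\eta(-1)^{\eta\cdot\theta}$ with all $a_\eta\in\Z$. If $f$ is an integer-valued function of $r$ linear forms, then $2^rf$ is Walsh-integral. For Walsh-integral $f$ one has $\widehat{fc}(\lambda)=\sum_\eta a_\eta\widehat{c}(\lambda+\eta)$. Hence, for integer-valued $c,c'$ and any modulus $Q$,
\begin{equation}\label{mult}
\widehat{c}\equiv\widehat{c'}\pmod Q\quad\Longrightarrow\quad\widehat{fc}\equiv\widehat{fc'}\pmod Q,
\end{equation}
where congruences between functions hold at every point.

The next lemma says that a transform which is small modulo $Q$ agrees modulo $Q$ with the transform of a sparse integer function.

\begin{lemma}\label{rigid}
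Let $Q$ be a power of two with $Q\geqslant 40L$, and let $c:\F_2^\kappa\to\Z$. Let $\varphi$ be an integer-valued function with $\varphi\equiv\widehat{c}\pmod Q$, $|\varphi|\leqslant Q/2$ and $\E_\lambda\varphi(\lambda)^2\leqslant L$. Then $\varphi=\widehat{b}$ for an integer-valued function $b$, and $\sum_\theta b(\theta)^2=\E_\lambda\varphi(\lambda)^2$.
\end{lemma}

\proof Write $\varphi=\widehat{\beta}$ with $\beta$ real. By Parseval's identity $\sum\beta^2=\E\varphi^2\leqslant L$, so it suffices to show that $\beta$ is integer-valued. Let $b(\theta)$ be an integer nearest to $\beta(\theta)$. Since $|b|\leqslant 2|\beta|$, we get $\sum|b|\leqslant\sum b^2\leqslant 4L$. Put $\psi=\varphi-\widehat{b}$ and $e=\E\psi^2=\sum(\beta-b)^2$. Then
$$e\leqslant L,\qquad \sum(\beta-b)^4\leqslant e/4,\qquad |\psi|\leqslant Q/2+4L\leqslant 0.6\,Q.$$

Let $Q=2^j$, let $\alpha:\F_2^j\to\F_2^\kappa$ be a uniformly random affine map, and put $\Psi=\psi\circ\alpha$. As $\psi\equiv\widehat{c}-\widehat{b}\pmod Q$, the function $\Psi$ is an integer combination of characters of $\F_2^j$ plus $2^j$ times an integer-valued function. So $\Psi$ is Walsh-integral, and the sum of the squares of its coefficients is at most the sum of their fourth powers. That is,
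$$\E_{z}\Psi(z)^2\leqslant \E_{z_1,z_2,z_3}\Psi(z_1)\Psi(z_2)\Psi(z_3)\Psi(z_1+z_2+z_3).$$
Now average over $\alpha$. The left side becomes $e$. On the right there are three cases.
\begin{itemize}
\item If $z_1,z_2,z_3$ are distinct, their images are independent and uniform, and the average is $\sum(\beta-b)^4$.
\item If exactly two coincide, which has probability at most $3/Q$, the average is $e^2$.
\item If all three coincide, which has probability $Q^{-2}$, the average is $\E\psi^4\leqslant 0.36\,Q^2e$.
\end{itemize}
Therefore $e\leqslant(0.25+0.075+0.36)e$. Thus $e=0$ and $\beta=b$. \qed

\medskip
Finally we recall Hoeffding's inequality \cite{Hoeffding}. If $Y$ is a sum of $k$ independent random variables with values in $[0,B]$ and $\delta>0$, then
\begin{equation}\label{hoeff}
\Pr(Y\leqslant \E Y-\delta)\leqslant\exp\big(-2\delta^2/(kB^2)\big).
\end{equation}

\section{Spherical $t$-designs from polynomials of bounded degree}

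From now on we fix $t=2h\geqslant 4$; this loses nothing, as a $t$-design is also a design of every smaller strength. Let $\omega_0=1$ and $\omega_j=1\cdot3\cdots(2j-1)$ be the even moments of a standard normal variable. A rational number is {\em dyadic} if its denominator is a power of two.

\begin{lemma}\label{mu}
There are positive integers $\sigma$ and $K=2^{r-1}>h$, and positive dyadic numbers $\mu_1,\ldots,\mu_K$, such that
\begin{equation}\label{moments}
\sum_{k=1}^K\mu_kk^{2j}=\omega_j\sigma^{2j}\qquad(0\leqslant j\leqslant h).
\end{equation}
\end{lemma}

\proof Apply Lemma \ref{convex} to the square of a standard normal variable, with $\mathcal{D}=(0,\infty)$. It shows that $(\omega_1,\ldots,\omega_h)$ is interior to the convex hull of finitely many points $(y^2,\ldots,y^{2h})$ with $y>0$. This remains true when these $y$ are moved slightly. So for all large $\sigma$, and all $K$ large in terms of $\sigma$, it is interior to the hull of the points with $y=k/\sigma$, $1\leqslant k\leqslant K$. Hence (\ref{moments}) has a real solution with all $\mu_k>0$.

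Let $\Delta>0$ be the Vandermonde determinant of the columns $k=1,\ldots,h+1$ of (\ref{moments}). The integer span of these columns contains $\Delta\Z^{h+1}$. Take $\sigma$ divisible by $\Delta$, and take for $K$ a large power of two with $K\geqslant\max(\Delta,h+1)$. The right side of (\ref{moments}) is congruent modulo $\Delta$ to the column $k=\Delta$, so the system has an integer solution. The homogeneous system has a basis of integer solutions. Hence the dyadic solutions are dense among the real ones, and one of them is positive. \qed

\medskip
We now fix the notation for the rest of the paper. With $\sigma,K,r,\mu_k$ as in Lemma \ref{mu}, put
$$\rho=\mu_1/2,\qquad H=2^rK!,\qquad L=\lceil 5K^2/\rho\rceil,$$
and choose a power of two $\ell$ and the modulus $q$ by
\begin{equation}\label{ell}
\ell\geqslant 2^{L+r+3}HL,\qquad q=\ell^5=2^a.
\end{equation}
Let $m$ be a sufficiently large even integer. A {\em constant} may depend on $t$ and on the choices above, but not on $m$, and all asymptotic notation refers to $m\to\infty$. Write $V=\F_2^m=U\oplus W$ with $|U|=2q$, and put
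$$X=V\setminus U,\qquad n=|X|=2^m-2q,\qquad N=\sigma^22^m-2q.$$
The coordinates of our codes are indexed by $X$. Note that $8\mid n$ and $N\equiv 2q\pmod{4q}$. The average of $f$ over the sphere $x\cdot x=N$ in $\R^X$ is denoted by $\langle f\rangle$, and $p_j(x)=\sum_{v\in X}x_v^{2j}$.

A function $g:V\to\{1,\ldots,K\}$ is regarded as a vector of $\R^X$ by restriction. We call it {\em admissible of degree $D$} if
\begin{itemize}
\item $g=1$ on $U$, and $g=1$ at $\rho n$ or more points of $X$;
\item $p_1(g)=N$;
\item the $r-1$ binary digits of $g-1$ are Boolean polynomials on $V$ of degree at most $D$.
\end{itemize}
The existence of an admissible function implies $n\leqslant N\leqslant K^2n$.

\begin{lemma}\label{power}
There are a constant $D_1$ and a random admissible function $g$ of degree $D_1$ such that $\E F(p_1(g),\ldots,p_h(g))=\langle F(p_1,\ldots,p_h)\rangle$ for every polynomial $F$ of degree at most $h$.
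\end{lemma}

\proof Since $p_1=N$ on both sides, it suffices to match the joint moments of degree at most $h$ of
$$Z_j(x)=2^{-m/2}\big(p_j(x)-2^m\omega_j\sigma^{2j}+2q\big)\qquad(2\leqslant j\leqslant h).$$

We first find their limit on the sphere. A uniform point of the sphere is $x=\sqrt{N}\,Y/|Y|$ with $Y$ standard normal in $\R^X$. With $A_j=p_j(Y)/n$ we have
$$p_j(x)=n(N/n)^jA_j/A_1^j,\qquad n(N/n)^j=2^m\sigma^{2j}+O(1).$$
By the central limit theorem, $(\sqrt n(A_j-\omega_j))_{1\leqslant j\leqslant h}$ tends to a Gaussian vector $(T_1,\ldots,T_h)$. It is nondegenerate because $1,y^2,\ldots,y^{2h}$ are linearly independent. So $(Z_j(x))_{j\geqslant2}$ tends in distribution to the nondegenerate Gaussian vector $Z=(\sigma^{2j}(T_j-j\omega_jT_1))_{j\geqslant2}$. Each fixed moment of $\sqrt n(A_j-\omega_j)$ stays bounded, and so does each fixed moment of $1/A_1$, since $nA_1$ is a chi-squared variable. The identity
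$$A_j/A_1^j-\omega_j=A_1^{-j}\big((A_j-\omega_j)-\omega_j(A_1^j-1)\big)$$
and H\"older's inequality show that each fixed moment of $Z_j(x)$ stays bounded. Hence the joint moments converge to those of $Z$.

Consider the dyadic vectors $\nu=(\nu_1,\ldots,\nu_K)$ with $\sum\nu_k=\sum\nu_kk^2=0$. As $K>h$, the points $z(\nu)=(\sum_k\nu_kk^{2j})_{2\leqslant j\leqslant h}$ are dense in $\R^{h-1}$. By Lemma \ref{convex} there is a finite set of such $\nu$, independent of $m$, with the following property. For all large $m$, some probability distribution on this set gives $z(\nu)$ the same moments of degree at most $h$ as $(Z_j(x))_{j\geqslant2}$. It remains to find, for each of these $\nu$, an admissible $g$ with $(Z_j(g))_{j\geqslant2}=z(\nu)$.

Let $d\equiv a+1\pmod 2$ be a large constant, and write $W=W'\oplus W''$ with $\dim W'=d$. Then $\dim W''$ is even. Let $P=y_1y_2+y_3y_4+\cdots$ be the hyperbolic quadratic form on $W''$. The sets $U\times\{w'\}\times P^{-1}(\varepsilon)$, with $w'\in W'$ and $\varepsilon\in\F_2$, partition $V$, and they have size
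$$2^{m-d-1}+(-1)^\varepsilon\, 2^{(m+a+1-d)/2-1}.$$
For large $d$ the numbers
$$n_{k,\varepsilon}=2^d\mu_k+(-1)^\varepsilon\,2^{(d-a-1)/2}\nu_k$$
are positive integers, and $\sum_kn_{k,\varepsilon}=2^d$. Let $g$ take the value $k$ on $n_{k,\varepsilon}$ of the parts of type $\varepsilon$, with the value $1$ on the part containing $U$. Then $g$ takes the value $k$ exactly $2^m\mu_k+2^{m/2}\nu_k$ times on $V$. By (\ref{moments}), $p_1(g)=N$ and $(Z_j(g))_{j\geqslant2}=z(\nu)$. For large $m$ the value $1$ occurs at least $\rho n$ times on $X$. The digits of $g-1$ are functions of $w'$ and $P$, so they have degree at most $D_1=d+2$. \qed

\medskip
Next we symmetrize the coordinates while keeping the degree bounded. The {\em degree} of a map $V\to V$ is the largest degree of its coordinate polynomials. Let $G$ be the subgroup of $\GL(V)$ fixing $U$ pointwise. It consists of the maps $(u,w)\mapsto(u+Bw,Aw)$ with $A\in\GL(W)$ and $B:W\to U$ linear.

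\begin{lemma}\label{perm}
There are a constant $D_2$ and a random permutation $\pi$ of $V$, of degree at most $D_2$ and fixing $U$ pointwise, that maps each $t$-tuple of distinct points of $X$ to a uniformly distributed such tuple.
\end{lemma}

\proof Let $s=2t$, and let $\Omega$ be the set of $s$-tuples of distinct points of $X$. Write $W=W_1\oplus W_2$ with both dimensions at least $m/3$. Define a random permutation $\tau=\gamma'\circ\phi\circ\gamma$ as follows. The maps $\gamma,\gamma'$ are uniform in $G$, and
$$\phi(u,w_1,w_2)=(u,w_1,w_2+P(u,w_1)),$$
where $P:U\oplus W_1\to W_2$ is a uniformly random map of degree at most $s$ vanishing on $U$. The three choices are independent. Thus $\tau$ fixes $U$ pointwise and has degree at most $s$.

Fix a tuple in $\Omega$. The $W$-components of its points, and the nonzero differences between them, are sent by $\gamma$ to uniform nonzero vectors of $W$. So, except with probability $O(2^{-m/3})$, the images of the $s$ points under $\gamma$ have distinct projections to $U\oplus W_1$, all outside $U$. In that case Lemma \ref{boolean} (1) shows that $\phi$ makes the $W_2$-components independent and uniform. They are then linearly independent except with probability $O(2^{-m/3})$. The group $G$ is transitive on the tuples with linearly independent $W$-components, and these form a fraction $1-O(2^{-m})$ of $\Omega$.

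Let $M$ be the transition matrix of $\tau$ on $\Omega$, and let $\Pi$ be the matrix with all entries $1/|\Omega|$. We have shown that the absolute row sums of $M-\Pi$ are $O(n^{-1/3})$. Its absolute column sums are at most $2$, since $M$ is doubly stochastic. The square of the operator norm is at most the product of these two bounds, so
$$\delta:=\|M-\Pi\|=O(n^{-1/6}).$$

For $j\leqslant s$ let $\mathcal{F}_j$ be the space of real functions on $\mathrm{Sym}(X)$ spanned by the indicators of the events $\pi(\mathbf{v})=\mathbf{v}'$, where $\mathbf{v},\mathbf{v}'$ are $j$-tuples. Means $\overline{f}$ and norms $\|f\|_2$ refer to the uniform measure on $\mathrm{Sym}(X)$. The space $\mathcal{F}_j$ is invariant under left translation and has dimension at most $n^{2j}$. So its reproducing kernel is constant on the diagonal, and
\begin{equation}\label{sup}
\|f\|_\infty\leqslant n^j\|f\|_2\qquad(f\in\mathcal{F}_j).
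\end{equation}
Every irreducible constituent of $\mathcal{F}_s$ occurs in the permutation module $\R^\Omega$. Hence the operator sending $f$ to $\pi\mapsto\E_\tau f(\tau\pi)$ has norm at most $\delta$ on the functions of mean zero in $\mathcal{F}_s$. Let $\pi_0$ be a product of $R=18t+1$ independent copies of $\tau$. Applying the operator $R$ times and using (\ref{sup}) at the identity gives
\begin{equation}\label{near}
|\E f(\pi_0)-\overline{f}|\leqslant n^{2t}\delta^R\|f\|_2\qquad(f\in\mathcal{F}_s).
\end{equation}

We claim that some distribution on the support of $\pi_0$ gives every $f\in\mathcal{F}_t$ the mean $\overline{f}$. This proves the lemma with $D_2=s^R$. If the claim fails, a separating hyperplane gives $f\in\mathcal{F}_t$ with $\overline{f}=0$ and $\|f\|_2=1$ that is positive on this support. Both $f$ and $f^2$ lie in $\mathcal{F}_s$, and $\|f^2\|_2\leqslant\|f\|_\infty\leqslant n^t$. By (\ref{near}),
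$$1-n^{3t}\delta^R\leqslant \E f(\pi_0)^2\leqslant n^t\,\E f(\pi_0)\leqslant n^{3t}\delta^R.$$
This is impossible for large $m$, since $n^{3t}\delta^R=O(n^{-1/6})$. \qed

\medskip
The two lemmas give a weighted design. We now convert the weights into multiplicities and describe the result by few bits.

\begin{theorem}\label{succinct}
There are a constant $D$, an integer $\kappa=m^{O(1)}$, a nonempty set $\Theta\subseteq\F_2^\kappa$ and functions $g_v:\F_2^\kappa\to\{\pm1,\ldots,\pm K\}$, $v\in V$, with the following properties. We write $g(\theta)=(g_v(\theta))_{v\in X}$.
\begin{enumerate}
\item[$(1)$] $\Theta$ is the set of solutions in $\{0,1\}^\kappa$ of a system of equations, each of the form $\theta_k+\theta_i\theta_j-1=0$ or $\theta_k-1=0$ over $\Z$.
\item[$(2)$] For each $v$, $g_v(\theta)$ is a function of $r$ linear forms in $\theta\in\F_2^\kappa$.
\item[$(3)$] For each $\theta\in\Theta$, the map $v\mapsto g_v(\theta)$ equals $1$ on $U$ and is a function of $r$ Boolean polynomials on $V$ of degree at most $D$. The vector $g(\theta)$ has norm $N$ and at least $\rho n$ entries $\pm1$.
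\item[$(4)$] $|\Theta|^{-1}\sum_{\theta\in\Theta}f(g(\theta))=\langle f\rangle$ for every polynomial $f$ of degree at most $t$.
\end{enumerate}
\end{theorem}

\proof Put $D=\max(D_1D_2,t)$. Take $g$ and $\pi$ independently from Lemmas \ref{power} and \ref{perm}. Then $g\circ\pi$ is admissible of degree $D$. Call a monomial {\em even} if all its exponents are even, and let $f$ be an even monomial of degree at most $t$. The average of $f(g\circ\pi)$ over $\pi$ is the value at $g$ of the symmetrization of $f$. This symmetrization is a polynomial of degree at most $h$ in $p_1,\ldots,p_h$, and its average on the sphere is $\langle f\rangle$. Hence $\E f(g\circ\pi)=\langle f\rangle$.

Put $f^G(g)=|G|^{-1}\sum_{\gamma\in G}f(g\circ\gamma)$. As the sphere is invariant under $G$, the linear system
\begin{equation}\label{system}
\sum_g\alpha_g\,f^G(g)=\langle f\rangle\qquad(f\text{ an even monomial},\ 0\leqslant\deg f\leqslant t)
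\end{equation}
has a nonnegative solution $(\alpha_g)$, indexed by the admissible functions of degree $D$. Monomials in the same $G$-orbit give the same equation. The $G$-orbit of a $t$-tuple of points is determined by which of its subsums lie in $U$ and by their values. So (\ref{system}) has $O(1)$ distinct equations. Moreover,
$$\Big\langle\prod_v x_v^{2j_v}\Big\rangle=\frac{N^j\prod_v\omega_{j_v}}{n(n+2)\cdots(n+2j-2)},\qquad j=\sum_vj_v,$$
and $|G|\leqslant2^{m^2}$. After clearing denominators, all coefficients are therefore integers of size $2^{O(m^2)}$. Take a basic nonnegative solution. It is supported on $O(1)$ functions $g^{(1)},g^{(2)},\ldots$, and by Cramer's rule its entries are proportional to positive integers $w_1,w_2,\ldots$ of size $2^{O(m^2)}$.

A {\em seed} is a quadruple $(i,j,\gamma,S)$, where $i$ indexes these functions, $0\leqslant j<w_i$, $\gamma\in G$, and $S$ is a Boolean polynomial on $V$ of degree at most $t$ vanishing on $U$. To it we attach the function
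\begin{equation}\label{word}
v\mapsto(-1)^{S(v)}g^{(i)}(\gamma v).
\end{equation}
Over a uniformly random seed, each even monomial $f$ of degree at most $t$ has mean $\langle f\rangle$, by (\ref{system}). Every other monomial of degree at most $t$ has mean $0=\langle f\rangle$, by Lemma \ref{boolean} (1).

Encode each seed by one binary string of a fixed length $m^{O(1)}$. The integers $w_i$ and the digit polynomials of the functions $g^{(i)}-1$ also take $m^{O(1)}$ bits. Given these data, two tasks can be done in time $m^{O(1)}$: testing whether a string encodes a seed, and computing the coefficients of $S$ and of the $r-1$ digit polynomials of $g^{(i)}\circ\gamma-1$. So both are done by a circuit of $m^{O(1)}$ NAND gates.

Let $\kappa$ be the number of wires of this circuit, including its inputs. Let $\Theta$ be the set of assignments to the wires that respect every gate and give the test wire the value $1$. Then (1) holds, and $\Theta$ is in bijection with the seeds. For an arbitrary $\theta\in\F_2^\kappa$, the coefficient wires define $r$ Boolean polynomials on $V$. Their values $\varepsilon_0,\ldots,\varepsilon_{r-1}\in\{0,1\}$ at $v$, with $\varepsilon_{r-1}$ corresponding to $S$, are linear forms in $\theta$. Define
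$$g_v(\theta)=(-1)^{\varepsilon_{r-1}}\Big(1+\sum_{k=0}^{r-2}2^k\varepsilon_k\Big).$$
This gives (2). For $\theta\in\Theta$ the map $v\mapsto g_v(\theta)$ is (\ref{word}), which gives (3) and (4). \qed

\section{Linear codes supporting spherical $t$-designs}

In this section we change the signs of the vectors $g(\theta)$ so that the code they generate has no unwanted short vectors.

First append $(t+1)m$ new bits to $\theta$, which occur in no equation and on which no $g_v$ depends. We keep the names $\kappa$ and $\Theta$, and Theorem \ref{succinct} remains true. Fix a subspace $U'\supseteq U$ of $V$ of constant dimension $(a+2r+2)(D+1)$. The intersections of $X$ with the cosets of $U'$ are called {\em cells}. We shall choose one vector of $\F_2^\kappa$ for each cell, and write $\lambda_v$ for the vector of the cell containing $v$. For $\theta\in\Theta$ define $x(\theta)\in\Z^X$ by
$$x(\theta)_v=(-1)^{\lambda_v\cdot\theta}g_v(\theta),$$
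and let $\C_0\subseteq\Z_q^X$ be the code generated by these vectors.

Any function $c:\Theta\to\Z$ is extended by zero to $\F_2^\kappa$. The $v$-th entry of $\sum_\theta c(\theta)x(\theta)$ is then $\widehat{cg_v}(\lambda_v)$. Let $\varphi_{c,v}$ be the residue of the function $\widehat{cg_v}$ modulo $\ell^4$, taken in $(-\ell^4/2,\ell^4/2]$, and put
$$e_{c,v}=\E_{\lambda\in\F_2^\kappa}\,\varphi_{c,v}(\lambda)^2.$$

\begin{lemma}\label{choice}
We have $|\C_0|=2^{o(n)}$, and the vectors $\lambda_v$ can be chosen so that the following hold.
\begin{enumerate}
\item[$(1)$] The vectors of any $t$ distinct cells have linearly independent restrictions to the new bits.
\item[$(2)$] For every $c:\Theta\to\Z$,
$$\sum_{v\in X}\varphi_{c,v}(\lambda_v)^2\geqslant\sum_{v\in X}e_{c,v}-\frac n4.$$
\end{enumerate}
\end{lemma}

\proof Expand $(-1)^{\lambda\cdot\theta}$ as the product of $1-2\theta_i$ over the support of $\lambda$. This shows that $\widehat{c}$ modulo $2^{a+r}$ is determined by the residues modulo $2^{a+r}$ of the sums $\sum_\theta c(\theta)\prod_{i\in I}\theta_i$ with $|I|<a+r$. Each $2^rg_v$ is Walsh-integral, so by (\ref{mult}) these residues determine all the functions $\widehat{cg_v}$ modulo $q$. Hence, as $c$ varies, the family $(\widehat{cg_v}\bmod q)_{v\in X}$ takes at most
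$$2^{(a+r)(\kappa+1)^{a+r}}=2^{m^{O(1)}}=2^{o(n)}$$
values. This bounds $|\C_0|$, and it also bounds the number of distinct inequalities in (2).

Choose the vectors of the cells independently and uniformly. Then (1) fails with probability at most $2^{tm}2^{-(t+1)m}=o(1)$. For fixed $c$, the left side of (2) has mean $\sum_ve_{c,v}$. It is a sum of at most $n$ independent terms, one for each cell, and each term lies in $[0,|U'|\ell^8]$. By (\ref{hoeff}) the inequality fails with probability at most $e^{-\eta n}$ for a constant $\eta>0$. A union bound completes the proof. \qed

\medskip
We fix such a choice and put $\mathcal{X}=\{\pm x(\theta):\theta\in\Theta\}$.

\begin{lemma}\label{design}
The set $\mathcal{X}$ is a spherical $t$-design consisting of vectors of norm $N$. Any two of its vectors, equal or not, have inner product divisible by $2q$.
\end{lemma}

\proof Let $f$ be a monomial of degree at most $t$, and average $f(x(\theta))$ over the new bits only. By Lemma \ref{choice} (1), the result is $f(g(\theta))$ if $f$ has even degree in the variables of every cell, and it is $0$ otherwise. In the second case $f$ has an odd exponent, so $\langle f\rangle=0$. By Theorem \ref{succinct} (4), in both cases the average of $f(x(\theta))$ over $\Theta$ is $\langle f\rangle$. The same then holds for $f(-x(\theta))$.

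It remains, for the first assertion, to exclude repetitions. Let $\theta\ne\theta'$, and let $c$ be $1$ at $\theta$, $\pm1$ at $\theta'$, and $0$ elsewhere. Then $|\widehat{cg_v}|\leqslant2K<\ell^4/2$, so $\varphi_{c,v}=\widehat{cg_v}$ and $e_{c,v}=g_v(\theta)^2+g_v(\theta')^2$. By Lemma \ref{choice} (2), the vector $x(\theta)\pm x(\theta')$ has norm at least $2N-n/4>0$. So the $2|\Theta|$ vectors $\pm x(\theta)$ are distinct, and $\mathcal{X}$ is a spherical $t$-design.

Now let $\theta,\theta'\in\Theta$ be arbitrary. By Theorem \ref{succinct} (3), the map $v\mapsto2^{2r}g_v(\theta)g_v(\theta')$ is an integer combination of functions $(-1)^{P(v)}$ with $\deg P\leqslant D$. By Lemma \ref{boolean} (2), its sum over any coset of $U'$ is divisible by $2^{a+2r+2}$. Thus the sum of $g_v(\theta)g_v(\theta')$ over any coset of $U'$ is divisible by $4q$. The sum over $U$ is $2q$, so the sum over every cell is divisible by $2q$. As the sign $(-1)^{\lambda_v\cdot(\theta+\theta')}$ is constant on cells, $2q$ divides $x(\theta)\cdot x(\theta')$. \qed

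\medskip
The next theorem is the main step. Although it works modulo $\ell^4$ only, it identifies the short vectors exactly.

\begin{theorem}\label{short}
Let $y\in\Z^X$ satisfy $y\cdot y\leqslant N$, and suppose that $y$ is congruent modulo $\ell^4$ to an integer combination of the vectors $x(\theta)$. Then either $y\in\mathcal{X}$ or $y\equiv0\pmod{\ell^3}$.
\end{theorem}

\proof Let $y\equiv\sum_\theta c(\theta)x(\theta)\pmod{\ell^4}$, and abbreviate $e_{c,v}$ to $e_v$. Since $|y_v|\geqslant|\varphi_{c,v}(\lambda_v)|$, Lemma \ref{choice} (2) gives
\begin{equation}\label{energy}
\sum_{v\in X}e_v\leqslant N+\frac n4\leqslant\frac54N.
\end{equation}
Call $v\in X$ {\em good} if $e_v\leqslant L$, and {\em bad} otherwise. By (\ref{energy}) and the choice of $L$, the number $n_{\rm bad}$ of bad points satisfies
\begin{equation}\label{bad}
n_{\rm bad}\leqslant\frac{\rho N}{4K^2}\leqslant\frac{\rho n}{4}.
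\end{equation}
We proceed in four steps.

\smallskip
Step 1. {\em The good points determine one sparse function.} For good $v$, Lemma \ref{rigid} with $Q=\ell^4$ gives an integer-valued function $b_v$ on $\F_2^\kappa$ with
$$\widehat{cg_v}\equiv\widehat{b_v}\pmod{\ell^4},\qquad\sum_\xi b_v(\xi)^2=e_v\leqslant L.$$
The function $H/g_v=2^r(K!/g_v)$ is Walsh-integral by Theorem \ref{succinct} (2). Put $B_v=(H/g_v)b_v$. By (\ref{mult}), $\widehat{Hc}\equiv\widehat{B_v}\pmod{\ell^4}$, and also $|\widehat{B_v}|\leqslant\sum|B_v|\leqslant HL$. Since $2HL<\ell^4$, the function $\widehat{B_v}$ is the same for all good $v$, and hence so is $B_v$. Call it $B$, and put $b=B/H$. Then
\begin{equation}\label{Bcong}
\widehat{Hc}\equiv\widehat{B}\pmod{\ell^4},\qquad b_v=g_vb\quad\text{for every good }v.
\end{equation}
The support of $B$ has at most $L$ points, and $|B|\leqslant HL$.

\smallskip
Step 2. {\em The support of $B$ lies in $\Theta$.} Let $B(\xi)\ne0$, and let $F=0$ be one of the equations in Theorem \ref{succinct} (1). Thus $F$ involves at most three bits, and $|F|\leqslant1$ on $\{0,1\}^\kappa$. Choose a product $I$ of at most $L$ factors $\theta_i$ or $1-\theta_i$ that equals $1$ at $\xi$ and $0$ at the other points of the support of $B$. The function $f=2^{L+3}FI$ is Walsh-integral, and $fc=0$ because $c$ is supported on $\Theta$. Apply (\ref{mult}) to (\ref{Bcong}) and evaluate at $\lambda=0$. This gives
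$$0\equiv2^{L+3}F(\xi)B(\xi)\pmod{\ell^4}.$$
By (\ref{ell}) the right side is smaller than $\ell^4$ in absolute value, so $F(\xi)=0$. Hence $\xi\in\Theta$.

\smallskip
Step 3. {\em Either $b=0$, or $b$ is $\pm1$ at one point and $0$ elsewhere.} Let $b(\xi)\ne0$. As $\xi\in\Theta$, at least $\rho n$ points $v\in X$ have $g_v(\xi)=\pm1$. By (\ref{bad}) one of them is good, so $b(\xi)=\pm b_v(\xi)$ is an integer. Also, by (\ref{bad}),
$$\sum_{v\text{ good}}g_v(\xi)^2\geqslant N-K^2n_{\rm bad}\geqslant\frac34N.$$
Together with (\ref{energy}) and (\ref{Bcong}) this yields
$$\frac54N\geqslant\sum_{v\text{ good}}e_v=\sum_\xi b(\xi)^2\sum_{v\text{ good}}g_v(\xi)^2\geqslant\frac34N\sum_\xi b(\xi)^2.$$
So $\sum b(\xi)^2\leqslant1$, as claimed.

\smallskip
Step 4. {\em Conclusion.} By Steps 2 and 3, the vector $z=\sum_\xi b(\xi)x(\xi)$ is zero or lies in $\mathcal{X}$. Let $v\in X$ be arbitrary, good or bad. Apply (\ref{mult}) to (\ref{Bcong}) with $f=2^rg_v$, and evaluate at $\lambda_v$. We get $2^rHy_v\equiv2^rHz_v\pmod{\ell^4}$. Since $2^rH<\ell$, it follows that $y\equiv z\pmod{\ell^3}$. If $z=0$ we are done. Otherwise $|z_v|\leqslant K<\ell^3/2$, so $|y_v|\geqslant|z_v|$, with equality only when $y_v=z_v$. As $y\cdot y\leqslant N=z\cdot z$, we conclude that $y=z$. \qed

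\section{Type II codes and even unimodular lattices}

By Lemma \ref{design} the code $\C_0$ is self-orthogonal. We now enlarge it to a Type II code without creating new short vectors. Note that the norm of an integer vector modulo $2q$ depends only on the vector modulo $q$.

\begin{lemma}\label{random}
There is a random Type II code $\mathcal{M}\subseteq\Z_q^n$ such that $\Pr(y\in\mathcal{M})\leqslant\ell^{1-n/2}$ for every $y\in\Z_q^n$ with $y\not\equiv0\pmod{\ell^4}$.
\end{lemma}

\proof Write $4q-1$ as a sum of four squares. The corresponding $4\times4$ quaternion matrix, repeated along the diagonal, gives an integer matrix $J$ of order $n/2$ with $JJ^{T}=(4q-1)I$. It is invertible modulo $q$. Let $A$ be a skew-symmetric integer matrix of order $n/2$ whose entries above the diagonal are independent and uniform in $\{0,\ldots,q-1\}$. Let $\mathcal{M}$ consist of the residues modulo $q$ of the row vectors
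$$\big(u+w,\ (u-w)J\big),\qquad w=uA+\frac q2z,\qquad u,z\in\Z^{n/2}.$$
Modulo $4q$, the norm of such a vector is $4u\cdot w=2q\,u\cdot z$, and the inner product of two of them is $2(u\cdot w'+w\cdot u')=q(u\cdot z'+z\cdot u')$. So $\mathcal{M}$ is self-orthogonal, with Euclidean weights divisible by $2q$. It is the image of the group of pairs $(u,z)\in\Z_q^{n/2}\times\Z_2^{n/2}$. The kernel is given by $2u\equiv0$ and $w\equiv u\pmod q$, and each of the $2^{n/2}$ possible $u$ determines exactly one $z$. Hence $|\mathcal{M}|=q^{n/2}$, and $\mathcal{M}$ is a Type II code.

Write the given vector as $y=(y_1,y_2J)$. If $y\in\mathcal{M}$, then
\begin{equation}\label{member}
y_1-y_2\equiv(y_1+y_2)A\pmod q.
\end{equation}
Suppose first that $y_1+y_2\equiv0\pmod{2\ell^4}$. Then (\ref{member}) would give $2y_1\equiv2y_2\equiv0\pmod{2\ell^4}$, contrary to the hypothesis; so $y\notin\mathcal{M}$. Otherwise some entry of $y_1+y_2$, say the $i$-th, is not divisible by $2\ell^4$, and it generates a subgroup of $\Z_q$ of order at least $\ell$. Fix all entries of $A$ outside row and column $i$. The entries of $(y_1+y_2)A$ other than the $i$-th are then independent and uniform on cosets of this subgroup. So (\ref{member}) has probability at most $\ell^{1-n/2}$. \qed

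\begin{theorem}\label{main}
For every positive integer $t$ there are a power of two $q$ and a positive integer $\sigma$ with the following property. For every sufficiently large even $m$, with
$$n=2^m-2q\qquad\text{and}\qquad N=\sigma^22^m-2q,$$
there is a Type II code $\C$ of length $n$ over $\Z_q$ such that the following hold.
\begin{enumerate}
\item[$(1)$] The least Euclidean weight in $\C$ that is not divisible by $4q$ is $N$, and the codewords of this weight support a spherical $t$-design.
\item[$(2)$] In the even unimodular lattice $\Lambda(\C)$, the least norm congruent to $2$ modulo $4$ is $N/q$, and the shell of this norm is a spherical $t$-design.
\end{enumerate}
The two designs coincide up to scaling and have at most $2^{(\log n)^{O(1)}}$ points.
\end{theorem}

\proof We keep the notation of Sections 3 and 4. The number of $y\in\Z^X$ with $y\cdot y\leqslant N$ is at most
$$e^N\Big(\sum_{k\in\Z}e^{-k^2}\Big)^n\leqslant\big(2e^{K^2}\big)^n.$$
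Since $L\geqslant10K^2$, (\ref{ell}) gives $\sqrt\ell\geqslant4e^{K^2}$. Let $\mathcal{M}$ be as in Lemma \ref{random}. Consider the pairs $(y,y_0)$ with $y\in\Z^X$, $y\cdot y\leqslant N$, $y_0\in\C_0$ and $y\not\equiv y_0\pmod{\ell^4}$. The probability that $y-y_0\in\mathcal{M}$ for at least one such pair is at most
$$\big(2e^{K^2}\big)^n\,|\C_0|\,\ell^{1-n/2}\leqslant2^{-n+o(n)},$$
by Lemma \ref{choice}. So we may fix $\mathcal{M}$ for which this happens for no pair. Put
$$\C=(\mathcal{M}\cap\C_0^\perp)+\C_0.$$
Since $\C_0\subseteq\C_0^\perp$, we have $\C^\perp=(\mathcal{M}+\C_0)\cap\C_0^\perp=\C$. By Lemmas \ref{design} and \ref{random}, the code $\C$ is generated by vectors whose norms are divisible by $2q$ and whose inner products are divisible by $q$. Hence $\C$ is a Type II code.

Let $y\in\Z^X$ satisfy $y\bmod q\in\C$ and $y\cdot y\leqslant N$. Then $y-y_0\in\mathcal{M}$ for some $y_0\in\C_0$, and the choice of $\mathcal{M}$ forces $y\equiv y_0\pmod{\ell^4}$. By Theorem \ref{short}, either $y\in\mathcal{X}$ or $y\equiv0\pmod{\ell^3}$. In the second case $y\cdot y$ is divisible by $\ell^6$, and hence by $4q=4\ell^5$.

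On the other hand, the vectors of $\mathcal{X}$ reduce to codewords of $\C$ and have norm $N\equiv2q\pmod{4q}$. So among the integer vectors reducing to codewords, the shortest ones whose norm is not divisible by $4q$ are exactly those of $\mathcal{X}$. Their entries are at most $K<q/2$ in absolute value, so they are the representatives of their codewords. Now (1) and (2) follow from Lemma \ref{design} and (\ref{constA}). Finally, $|\mathcal{X}|\leqslant2^{\kappa+1}$ with $\kappa=m^{O(1)}$. \qed

\begin{remark}\label{minimal}
{\rm The strength of the shell in Theorem \ref{main} is not shared by the minimal vectors. The lattice $\Lambda(\C)$ contains vectors of norm $q$, so a minimal vector is $y/\sqrt q$ with $y\cdot y\leqslant q^2<N$. By the proof above, $y\equiv0\pmod{\ell^3}$, so $y$ has at most $\ell^4$ nonzero entries. For large $n$ the harmonic polynomial
$$P(x)=\sum_vx_v^4-\frac{3}{n+2}(x\cdot x)^2$$
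is therefore positive on all minimal vectors, and they do not form a $4$-design. In particular, the weighted theta series $\sum_{x\in\Lambda(\C)}P(x)e^{\pi i(x\cdot x)z}$ is a nonzero modular form whose coefficient at the nonempty shell of norm $N/q$ vanishes, once $t\geqslant4$. So the analogue of Lehmer's conjecture fails for these lattices.}
\end{remark}

\begin{problem}
Is there a lattice of dimension at least $2$ whose minimal vectors form a spherical $12$-design$?$
\end{problem}

\section{Summary and concluding remarks}

We have shown that linearity puts no bound on the strength of a spherical design. The results are the following.
\begin{itemize}
\item For every $t$, an infinite family of Type II codes over one ring $\Z_q$ supports spherical $t$-designs, carried by the codewords of least Euclidean weight not divisible by $4q$.
\item For every $t$, infinitely many even unimodular lattices have a shell that is a spherical $t$-design. The case $t=12$ answers the question on lattice shells recalled in Section 1. Table 1 compares these lattices with the earlier ones.
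\end{itemize}

\begin{table}[h]
\centering
\begin{tabular}{c|c|c|c|c}
\hline
Lattices & Family & Shells & Strength & Ref.\\
\hline
Barnes-Wall, $n\geqslant8$ & infinite & all & $7$ & \cite{Bachoc}\\
Extremal, $24\mid n$ & finite & all & $11$ & \cite{Venkov84}\\
$\Lambda(\C)$, $n=2^m-2q$ & infinite & norm $N/q$ & any given $t$ & Theorem \ref{main}\\
\hline
\end{tabular}
\caption{Spherical designs from shells of lattices}
\end{table}

The modulus and the dimension given by our proof are very large, and we have not tried to reduce them. It would be interesting to find an explicit lattice of moderate dimension with a $12$-design among its shells, and to decide whether one modulus, such as $q=4$, suffices for every $t$. It also remains open whether the strength can be unbounded when all shells of a lattice are required to be designs.

\end{document}
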